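\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\htwo}{\mathbb H^2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Saddle Towers of arbitrary genus]{Saddle Towers of arbitrary genus with prescribed ends in $\htwo\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a vertical translation $T$, an integer $g\geq0$ and any $2k\geq4$ distinct points of $\partial_\infty\htwo$, we obtain a properly embedded minimal surface in $\htwo\times\R$, invariant by $T$, whose quotient has genus $g$, total curvature $4\pi(1-g-k)$ and one vertical Scherk-type end at each of the given points. The proof rests on an exact formula: the signed numbers of symmetric embedded minimal surfaces in a solid torus, bounded by $2k$ vertical circles, are the Taylor coefficients of the inverse of the meander matrix. For $k\geq3$ we also get genus zero examples which are not among the Saddle Towers of Morabito and Rodr\'\i guez.
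\end{abstract}
\maketitle

\section{Introduction}

The singly periodic minimal surfaces of H. F. Scherk~\cite{S} desingularize two vertical planes of $\R^3$. In the quotient by their period they have genus zero and four ends asymptotic to flat half-cylinders, known as Scherk-type ends. H. Karcher~\cite{K} found a $(2k-3)$-parameter family of embedded examples with genus zero and $2k$ such ends, the \emph{Saddle Towers}, and J. P\'erez and M. Traizet~\cite{PT} proved that there are no others in genus zero. Examples of higher genus arise by desingularizing arrangements of vertical planes~\cite{T}.

F. Morabito and M. M. Rodr\'\i guez~\cite{MR} carried Karcher's construction over to $\htwo\times\R$. By conjugating Jenkins-Serrin graphs over convex equilateral polygons they obtained, for every $k\geq2$ and every vertical translation $T$, a $(2k-3)$-parameter family of properly embedded minimal surfaces with genus zero and $2k$ Scherk-type ends in the quotient by $T$. Later, J. Castro-Infantes and J. M. Manzano~\cite{CM} solved the period problem for one handle. For $k\geq3$ they found a $1$-parameter family of genus one, whose members have dihedral symmetry and are Alexandrov-embedded, but not embedded in general. In both constructions the position of the ends is an outcome, and cannot be chosen. In the non-periodic case, F. Mart\'\i n, R. Mazzeo and Rodr\'\i guez~\cite{MMR} reached every genus, with a number of ends which is large depending on the genus. See~\cite{CR} for a recent account of that case.

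\medskip

In this paper we prescribe the genus, the period and the ends at the same time. Let $T=(0,0,2\ell)$. An end of a surface in $(\htwo\times\R)/T$ is a \emph{vertical Scherk-type end at $q\in\partial_\infty\htwo$} if it is a normal graph over $\gamma\times(\R/2\ell\Z)$, where $\gamma$ is a geodesic ray ending at $q$, and the graph function tends to zero with all its derivatives.

\begin{theorem}\label{th:main}
Let $k\geq2$, $g\geq0$, $\ell>0$, and let $q_1,\dots,q_{2k}$ be any distinct points of $\partial_\infty\htwo$. There exists a connected, properly embedded minimal surface in $\htwo\times\R$, invariant by $T=(0,0,2\ell)$ and by the reflection in $\htwo\times\{0\}$, whose quotient by $T$ has genus $g$, total intrinsic curvature $4\pi(1-g-k)$ and $2k$ vertical Scherk-type ends, one at each $q_i$.

If $k\geq3$, and $g+k-1$ is not of the form $mn'$ with $m\geq3$ odd and $n'\geq k-1$, then $T$ is the shortest vertical period of this surface.
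\end{theorem}

Up to isometries, the configurations of $2k$ ideal points depend on $2k-3$ parameters, and all of them are realized in every genus. An embedded surface has an even number of Scherk-type ends, and it is flat if it has only two. So Theorem~\ref{th:main} settles the existence problem in $(\htwo\times\R)/T$ for Scherk-type ends at distinct points. The arithmetic condition holds, for instance, if $g<2k-2$, or if $g+k-1$ is a prime or a power of $2$. When it fails, we do not exclude that our surface covers one of smaller genus.

The Saddle Towers of~\cite{MR} are vertical graphs between two consecutive horizontal planes of symmetry. Surfaces with this property exist for all configurations of the ends. In contrast with the theorem of P\'erez and Traizet, they are not the only ones of genus zero.

\begin{theorem}\label{th:zero}
Let $g=0$, and let $k$, $\ell$ and $q_1,\dots,q_{2k}$ be as above.
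\begin{enumerate}
\item The surface in Theorem~\ref{th:main} can be chosen so that its part in $\{0<t<\ell\}$ is a vertical graph.
\item If $k\geq3$, it can also be chosen so that it is not congruent to any of the Saddle Towers of~\cite{MR}.
\end{enumerate}
\end{theorem}

We do not use conjugation. Instead, we count the solutions of a compact problem. Let $\cP_k$ be the set of non-crossing pairings of $2k$ cyclically ordered points. Drawing $\alpha\in\cP_k$ inside a circle and $\beta\in\cP_k$ outside it produces a number $\lambda(\alpha,\beta)$ of closed loops. The (normalized) \emph{meander matrix}~\cite{DGG} is
\[
G=(G_{\alpha\beta})_{\alpha,\beta\in\cP_k},\qquad G_{\alpha\beta}=z^{k-\lambda(\alpha,\beta)} .
\]
It is the identity modulo $z$, so it is invertible over $\Z[[z]]$.

Let $D\subset\htwo$ be a closed geodesic disk and $p_1,\dots,p_{2k}\in\partial D$ be distinct, cyclically ordered points. Denote by $\cK(\alpha,\beta,n)$ the set of compact embedded minimal surfaces in $D\times(\R/2\ell\Z)$, not necessarily connected, such that:
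\begin{itemize}
\item their boundary is $\{p_1,\dots,p_{2k}\}\times(\R/2\ell\Z)$ and their Euler characteristic is $-2n$;
\item they are invariant by $t\mapsto-t$;
\item they meet $\{t=0\}$ (resp. $\{t=\ell\}$) in exactly $k$ arcs, which join the points $p_i$ according to $\alpha$ (resp. $\beta$).
\end{itemize}
The degree of this set is the number of its elements, counted with the sign given by the parity of their equivariant Morse index (see Subsection~\ref{sub:degree}).

\begin{theorem}\label{th:count}
For every $k\geq1$ and $\alpha,\beta\in\cP_k$,
\[
\sum_{n\geq0}\deg\cK(\alpha,\beta,n)\,z^n=(G^{-1})_{\alpha\beta}.
\]
\end{theorem}

The degree theory is due to B. White~\cite{W1,W2,W3}. In a ball, only unions of disks contribute to the degree~\cite{W2,HW}, and this is the source of the matrix $G$. The idea of getting surfaces of higher genus from that fact, by sorting the solutions into open and closed classes, comes from D. Hoffman, Traizet and White~\cite{HW,HTW}; see also~\cite{HMW}. We compare the solid torus with three balls, obtained by replacing one or both symmetry planes with caps. To do so we insert a long neck carrying the weight $e^{-ct}$ of T. Ilmanen's elliptic regularization~\cite{I}. The weight forces every solution to be almost vertical along the neck, and then the four counts factor as products of matrices. The entries of $G^{-1}$ that we need are known from the theory of the Temperley-Lieb algebra~\cite{We,M,BC}.

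Theorems~\ref{th:count}, \ref{th:main} and~\ref{th:zero} are proved in Sections~\ref{sec:count}, \ref{sec:towers} and~\ref{sec:zero}, respectively.

\section{Preliminaries}

Surfaces are not assumed to be connected. We denote by $t$ the height function and by $r$ the distance in $\htwo$ to a fixed point $o$. For a surface with unit normal $N$ we put $\nu=\langle N,\partial_t\rangle$, so that $|\nabla^\Sigma t|^2=1-\nu^2$.

\subsection{Weighted minimal surfaces}
Given a smooth function $f$, a surface $\Sigma$ is \emph{$f$-minimal} if it is critical for $\int_\Sigma e^f$. Equivalently, it is minimal for the product metric multiplied by $e^f$. Unless otherwise stated, we compute in the product metric. Let $\cL u=e^{-f}\operatorname{div}_\Sigma(e^f\nabla^\Sigma u)$. If $\Sigma$ is $f$-minimal and $u$ is an ambient function, then
\begin{equation}\label{eq:L}
\cL u=\tr_{T\Sigma}\Hess u+\langle\nabla f,\nabla u\rangle .
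\end{equation}

\begin{definition}
Let $\rho=r^2+\psi(t)$, where $\psi$ is smooth and convex with minimum $0$, and let $\Omega=\{\rho\leq R^2\}\subset\htwo\times\R$. We also allow $\R$ to be replaced by a circle, with $\psi=0$. The pair $(\Omega,f)$ is \emph{admissible} if $\nabla f$ and $\nabla\rho$ are bounded on $\Omega$ and
\begin{equation}\label{eq:adm}
\tr_P\Hess\rho+\langle\nabla f,\nabla\rho\rangle\geq1
\end{equation}
for every tangent $2$-plane $P$ of $\Omega$. Given a smooth embedded curve $\Gamma\subset\partial\Omega$, possibly disconnected, a \emph{solution} is a properly embedded $f$-minimal surface $\Sigma\subset\Omega$ with $\partial\Sigma=\Gamma$.
\end{definition}

Every $2$-plane contains a horizontal line, so $\tr_P\Hess\rho\geq2$. Hence \eqref{eq:adm} holds if $f=f(t)$ and $f'\psi'=0$, and it survives a $C^1$-small change of such an $f$.

For an admissible pair, $\partial\Omega$ is strictly mean convex in the conformal metric. The divergence theorem applied to $\cL\rho\geq1$ gives
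\begin{equation}\label{eq:iso}
\int_\Sigma e^f\leq\sup_\Omega|\nabla\rho|\int_{\partial\Sigma}e^f
\end{equation}
for every compact $f$-minimal surface $\Sigma\subset\Omega$. Moreover, \emph{every component of a solution has boundary}. Otherwise $\rho-\varepsilon\sqrt{1+t^2}$ (or $\rho$, in the periodic case) would have an interior maximum on that component, which \eqref{eq:adm} forbids for small $\varepsilon$.

We need a local compactness theorem. Its interior part is~\cite[Theorem 1.1]{W4}. The boundary part is also due to White (compare~\cite{HW,W5}), and we include a proof in the form that we use.

\begin{lemma}\label{lem:compact}
Suppose that $(\Omega_j,f_j,\Gamma_j)$ converges smoothly on compact sets to $(\Omega,f,\Gamma)$, where $\Gamma_j\subset\partial\Omega_j$, and $\partial\Omega$ is empty or strictly mean convex in the conformal metric. Let $\Sigma_j\subset\Omega_j$ be properly embedded $f_j$-minimal surfaces with $\partial\Sigma_j=\Gamma_j$, and with locally bounded area and genus. Then a subsequence converges to a smooth, properly embedded $f$-minimal surface with boundary $\Gamma$, each of whose components has a multiplicity. The convergence is smooth away from a discrete set, and smooth everywhere along the components of multiplicity one. Components with boundary have multiplicity one.
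\end{lemma}

\begin{proof}
We only have to consider a point $p\in\partial\Omega$. Near $p$, choose defining functions $\rho_j\leq0$ of $\Omega_j$, converging smoothly and satisfying \eqref{eq:adm}. Choose also converging coordinates $x=(x_1,x_2,x_3)$ on a ball $\{|x|\leq s_0\}$, in which $\Omega_j=\{x_3\geq0\}$. Fix a small $\kappa>0$.

If $p\notin\Gamma$, the maximum principle gives $\rho_j-\kappa|x|^2\leq-\kappa s_0^2$ on $\Sigma_j$. So the surfaces avoid a fixed neighborhood of $p$.

If $p\in\Gamma$, we can assume that $\Gamma_j$ is the $x_1$-axis. Now the maximum principle gives $\rho_j-\kappa|x|^2\pm\kappa s_0x_2\leq0$ on $\Sigma_j$. Take a tangent cone at $p$ to the limit varifold; it exists by the boundary monotonicity formula~\cite{A2}. It lies in a wedge of angle less than $\pi$ around the axis. It is a limit of rescalings of the $\Sigma_j$, so it is smooth away from the axis by the interior statement. Hence it consists of half-planes.

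Let $v_1,\dots,v_m$ be their unit conormals, ordered by angle and repeated according to multiplicity. The first variation of $\Sigma_j$ is bounded by the length measure of $\Gamma_j$, so $|v_1+\dots+v_m|\leq1$. A circle linking $\Gamma_j$ once meets $\Sigma_j$ an odd number of times, so $m$ is odd. If $v$ is the middle vector, the wedge condition gives $\langle v_i+v_{m+1-i},v\rangle>0$ for all $i$. Thus $m\geq3$ would imply $\langle v_1+\dots+v_m,v\rangle>1$. Therefore $m=1$, and Allard's boundary regularity theorem~\cite{A2} gives smooth convergence with multiplicity one near~$p$.
\end{proof}

In particular, if the limit pair is admissible, the convergence is smooth with multiplicity one everywhere.

\subsection{The degree}\label{sub:degree}
Some of our problems are invariant by a horizontal reflection $\sigma$. We call its fixed slices \emph{mirrors}; they will always be transverse to $\Gamma$. In that case \emph{all solutions, all functions on them and all perturbations of $f$ are required to be $\sigma$-invariant}. A solution then meets the mirrors orthogonally, along an embedded curve which we call its \emph{trace}.

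Our solutions separate $\Omega$, so they are two-sided. The Jacobi operator and the index form are
\[
J=\cL+V,\qquad Q(u)=\int_\Sigma\big(|\nabla u|^2-Vu^2\big)e^f,
\]
where $V=|A|^2+\operatorname{Ric}(N,N)-\Hess f(N,N)$. They act on functions vanishing on $\Gamma$. We denote by $\ind\Sigma$ the index of $Q$ on compactly supported functions. We say that $\Sigma$ is \emph{nondegenerate} if $J$ has no bounded kernel.

We use White's degree~\cite{W1,W3} in the following form. For the equivariant version see~\cite[Section 3]{HW}, and for a general treatment see~\cite{Deg}.

\begin{theorem}\label{th:degree}
To each compact, relatively open set $\cK$ of compact solutions one can assign an integer $\deg\cK$, with these properties.
\begin{enumerate}
\item If all the elements of $\cK$ are nondegenerate, then $\deg\cK=\sum_{\Sigma\in\cK}(-1)^{\ind\Sigma}$. In particular, the empty set has degree zero.
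\item The degree is additive on disjoint unions.
\item Let the metric and the boundary depend smoothly on $s\in[0,1]$. If a set of pairs $(s,\Sigma)$, with $\Sigma$ a solution for the parameter $s$, is compact and relatively open, then the degree of its slice at $s$ does not depend on $s$.
\end{enumerate}
\end{theorem}

We will apply it to classes of solutions defined by their Euler characteristic, their traces and their number of components, in compact admissible problems. These classes are open. They are also compact, along any compact path of such problems, by \eqref{eq:iso} and Lemma~\ref{lem:compact}.

\begin{lemma}\label{lem:generic}
Let $\cK$ be a compact set of solutions, and $U$ be an invariant open set which meets every component of every $\Sigma\in\cK$. There are arbitrarily small $\eta\in C_c^\infty(U)$ such that all the solutions for $f+\eta$ near $\cK$ are nondegenerate.
\end{lemma}

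\begin{proof}
Write nearby surfaces as normal graphs of functions $u$ over $\Sigma$. Up to sign, the linearization of the equation in $(u,\eta)$ is $Ju-\langle\nabla\eta,N\rangle$. The operator $J$ is Fredholm of index zero, and its range is orthogonal to its kernel in $L^2(e^f)$. By unique continuation, no nonzero element of the kernel vanishes on $\Sigma\cap U$. As $\Sigma$ is embedded, we can prescribe $\langle\nabla\eta,N\rangle$ freely on compact subsets of $(\Sigma\setminus\Gamma)\cap U$.

Hence a finite-dimensional space $E$ of functions $\eta$ makes the linearization surjective. By compactness, one space $E$ works for all of $\cK$. The solutions near $\cK$ with small $\eta\in E$ then form a manifold of dimension $\dim E$, and we take for $\eta$ a regular value of its projection to $E$.
\end{proof}

The next lemma is the geometric step in the computation of the degree in a ball~\cite{W2,HW}. We prove it because we have to keep track of the traces.

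\begin{lemma}\label{lem:ball}
Let $(\Omega,f)$ be admissible, with $\Omega$ a compact ball. If there is a mirror, assume that each component of $\Gamma$ crosses it. Then $\Gamma$ is equivariantly isotopic in $\partial\Omega$ to a curve which bounds exactly one solution, and this solution is a union of strictly stable disks.
\end{lemma}

\begin{proof}
We argue by induction on the number of components. Write $\Gamma=\Gamma'\cup C$, where the circle $C$ bounds an invariant disk of $\partial\Omega$ disjoint from $\Gamma'$. Move $\Gamma'$ as in the statement by an ambient isotopy. Then shrink $C$ to the circle $C_\varepsilon=\partial\Omega\cap\{s=\varepsilon\}$, where $s$ is the distance to a point $p\in\partial\Omega\setminus\Gamma'$, lying on the mirror if there is one. Let $\Sigma$ be a solution bounded by $\Gamma'\cup C_\varepsilon$.

The Hessian of $s$ is at least $1/s$ in the directions orthogonal to $\nabla s$. So there are constants $b,s_0>0$ such that $h(s)=\log s+bs$ satisfies $\cL h\geq0$ for $s\leq s_0$. We take $s_0$ smaller than the distance from $p$ to $\Gamma'$. For a small fixed $\kappa>0$ and any $\theta\geq0$, the function $\rho-\kappa s^2+\theta h(s)$ is then a strict subsolution of $\cL$ on $\Sigma\cap\{s\leq s_0\}$. Take $\theta=\kappa s_0^2/(h(s_0)-h(\varepsilon))$. The maximum principle gives
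\[
R^2-\rho\geq\kappa(s_0^2-s^2)-\theta\big(h(s_0)-h(s)\big)\qquad\text{on }\Sigma\cap\{s\leq s_0\}.
\]
The left-hand side is $O(s)$, and $\theta\to0$ as $\varepsilon\to0$. So we can fix a small $s_1>0$ such that $\Sigma$ misses $\{s=s_1\}$ for all small $\varepsilon$.

The part of $\Sigma$ outside this sphere is the unique solution for $\Gamma'$. On the part inside, $\cL s^2\geq4-O(s)$. Hence that part lies in $\{s\leq\varepsilon\}$ and has area at most $(1+o(1))\pi\varepsilon^2$. After rescaling by $1/\varepsilon$, the convex hull property and Allard's theorems~\cite{A1,A2} show that it converges smoothly to a flat disk. By the implicit function theorem, for small $\varepsilon$ there is exactly one such surface, and it is a strictly stable disk. It is disjoint from the solution for $\Gamma'$, which does not contain $p$.
\end{proof}

\subsection{The meander matrix}
Define polynomials in $z$ by
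\[
P_0=P_1=1,\qquad P_m=P_{m-1}-z^2P_{m-2}.
\]
The quotients $E_m=P_{m-1}/P_m$ satisfy $E_1=1$ and $E_m=1/(1-z^2E_{m-1})$. By induction we get:
\begin{equation}\label{eq:pos}
\parbox{0.82\textwidth}{each $E_m$ is a power series in $z^2$ with constant term $1$ and nonnegative coefficients, and all these coefficients are positive if $m\geq2$.}
\end{equation}
Note that $1/P_m=E_1\cdots E_m$.

Put the points $1,\dots,k$ on the top of a rectangle from left to right, and $k+1,\dots,2k$ on its bottom from right to left. Then $\cP_k$ is the diagram basis of the Temperley-Lieb algebra with loop value $\delta=1/z$. Its unit $\iota$ pairs $i$ with $2k+1-i$, and we denote its usual generators by $e_1,\dots,e_{k-1}$. Let
\[
\omega_0=\iota,\qquad \omega_j=e_{k-1}e_{k-2}\cdots e_{k-j}\quad(1\leq j\leq k-1),
\]
so that $\lambda(\iota,\omega_j)=k-j$. Let also $\alpha_0$ be the pairing of each $2i$ with $2i-1$, and $\beta_0$ the pairing of each $2i$ with $2i+1$ (modulo $2k$). The following formulas are known; see~\cite{M,BC}.

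\begin{lemma}\label{lem:TL}
\begin{enumerate}
\item For $0\leq j\leq k-1$,
\[
(G^{-1})_{\iota\omega_j}=\frac{(-z)^jP_{k-1-j}}{P_{k-1}P_k}.
\]
\item The coefficient of $z^{k-1}$ in $(G^{-1})_{\alpha_0\beta_0}$ is $(-1)^{k-1}\frac1k\binom{2k-2}{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $[m+1]=\delta^mP_m$. The Jones-Wenzl projector $\pi_k$ is annihilated by every $e_i$, has Markov trace $[k+1]$, and satisfies Wenzl's recursion~\cite{We}
\[
\pi_1=\iota,\qquad \pi_k=\pi_{k-1}-\frac{[k-1]}{[k]}\,\pi_{k-1}e_{k-1}\pi_{k-1}.
\]
Since $e_{k-1}$ commutes with $\pi_{k-2}$ and $\pi_{k-1}\pi_{k-2}=\pi_{k-1}$, induction gives
\[
\pi_k=\pi_{k-1}\sum_{j=0}^{k-1}(-1)^j\frac{[k-j]}{[k]}\,\omega_j .
\]
The unit has coefficient $1$ in $\pi_{k-1}$. Any other diagram in $\pi_{k-1}$ joins two of the top points $1,\dots,k-1$, and still does so after right multiplication. No $\omega_j$ has this property. So the coefficient of $\omega_j$ in $\pi_k$ is
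\[
(-1)^j[k-j]/[k]=(-z)^jP_{k-1-j}/P_{k-1}.
\]
If $\alpha^*$ denotes the reflected diagram, the Markov trace of $\alpha^*\beta$ is $\delta^kG_{\alpha\beta}$. The trace of $\alpha^*\pi_k$ vanishes for $\alpha\neq\iota$. Hence the coefficients of $\pi_k/P_k$ form the column $\iota$ of the symmetric matrix $G^{-1}$. This proves (1).

Associate to $\mu\in\cP_k$ the permutation $\tau_\mu$ of $\{1,\dots,k\}$ such that $\mu$ pairs $2i$ with $2\tau_\mu(i)-1$. Then $\lambda(\mu,\mu')$ is the number of cycles of $\tau_\mu^{-1}\tau_{\mu'}$. So $k-\lambda$ is the word distance for the generating set of all transpositions. The permutations $\tau_\mu$ are exactly those on the geodesics from the identity $\tau_{\alpha_0}$ to the long cycle $\tau_{\beta_0}$. Ordered along these geodesics, they form the lattice of non-crossing partitions~\cite[Lecture 23]{NS}.

Expanding $G^{-1}=\sum_j(I-G)^j$, we see that the coefficient in (2) is the alternating count of strict chains from the bottom to the top of this lattice. That is its M\"obius number, which equals the signed Catalan number in the statement~\cite[Lecture 10]{NS}.
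\end{proof}

\section{Counting minimal surfaces in a solid torus}\label{sec:count}

This section is devoted to Theorem~\ref{th:count}. Let $D=\{r\leq R\}$. For $\mu\in\cP_k$, call $|\mu|\subset D$ the union of the $k$ disjoint geodesic chords which join the points $p_i$ according to $\mu$.

Choose a smooth function $\varphi_\mu\geq0$ on $D$ which vanishes exactly on $|\mu|$ and, near each chord, is the squared distance to the geodesic containing it. There are constants $a,K,\Lambda>0$ such that, for every $\mu$:
\begin{itemize}
\item $\Hess\varphi_\mu\geq0$ on $\{\varphi_\mu\leq a\}$;
\item $\tr_P\Hess\varphi_\mu\geq-K$ for every $2$-plane $P$ of $D\times\R$;
\item $\varphi_\mu<\Lambda$.
\end{itemize}
We fix a constant $c>1+2K/a$.

\subsection{Caps and mirrors}
Given $L\geq2$, let $f=f(t)$ be smooth, equal to $-ct$ on $[0,L]$, and constant on each of $(-\infty,-1]$ and $[L+1,\infty)$. We take the shapes of the two transitions independent of $L$. The region $D\times[0,L]$ is the \emph{neck}.

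Start with $D\times[-2,L+2]$ and the $2k$ vertical segments over the points $p_i$. We close its lower side in one of two ways, each with a label $\alpha\in\cP_k$.
\begin{itemize}
\item[(C)] \emph{A cap.} We take $\psi>0$ for $t<-2$. The segments are continued by $k$ fixed disjoint arcs in the disk $\partial\Omega\cap\{t\leq-2\}$, which join them according to $\alpha$.
\item[(M)] \emph{A mirror.} We reflect everything in $\{t=-2\}$. We only consider solutions whose trace consists of $k$ arcs joining the points $p_i$ according to $\alpha$.
\end{itemize}
We close the upper side in the same way, with a label $\beta$. This gives four compact admissible problems $(X,Y)_L$, with $X,Y\in\{\mathrm C,\mathrm M\}$. The region $\Omega$ is a solid torus for $(\mathrm M,\mathrm M)_L$, and a ball otherwise. We allow $f$ to be changed by small functions supported in $\{-2<t<-1\}$ and $\{L+1<t<L+2\}$, and in their mirror images.

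For a solution $\Sigma$, let $S$ be its part in the region before reflection, and put
\[
n(\Sigma)=k-\chi(S).
\]
Each component of $S$ contains at least two of the vertical segments. So $S$ has at most $k$ components, $n(\Sigma)\geq0$, and the genus of $\Sigma$ is bounded in terms of $n(\Sigma)$.

Define a matrix $W^{XY}$ over $\Z[[z]]$ as follows: the coefficient of $z^n$ in $W^{XY}_{\alpha\beta}$ is the degree of the set of solutions with labels $\alpha,\beta$ and $n(\Sigma)=n$. By Theorem~\ref{th:degree} it depends neither on $L$ nor on the perturbations.

In the solid torus we can deform $f$ linearly to $0$, and then change the period to $2\ell$, through admissible problems. There $\chi(\Sigma)=2\chi(S)-2k=-2n(\Sigma)$. Hence Theorem~\ref{th:count} is equivalent to $W^{\mathrm{MM}}=G^{-1}$.

\begin{lemma}\label{lem:three}
$W^{\mathrm{CC}}=G$ and $W^{\mathrm{CM}}=W^{\mathrm{MC}}=I$.
\end{lemma}

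\begin{proof}
We compute the degrees after the isotopy of Lemma~\ref{lem:ball}. With two caps, $\Gamma$ has $\lambda(\alpha,\beta)$ components, so the only solution has $n=k-\lambda(\alpha,\beta)$. With one cap and one mirror, the only solution consists of $k$ invariant disks, each meeting the mirror in one arc. Its trace has the label of the cap, and $n=0$.
\end{proof}

\subsection{Long necks}
Letting $L\to\infty$ we get the \emph{lower problem}, which has the closing $X$ and the neck $D\times[0,\infty)$. Translating first by $-L$ we get the \emph{upper problem}, which has the neck $D\times(-\infty,0]$ and the closing $Y$. Adding a constant to $f$ is irrelevant.

We write $\Sigma-s$ for the vertical translate of $\Sigma$ by $-s$. A solution of either problem has \emph{type $\mu$} if its translates along the neck converge smoothly to $|\mu|\times\R$. For such a solution, $n(\Sigma)$ is defined as before.

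The choice of $c$ is made for the following barrier argument.

\begin{lemma}\label{lem:trap}
Let $\Sigma$ be a solution, and let $D\times[t_0,t_1]$ be contained in the neck. If $\varphi_\mu\leq\varepsilon$ on $\Sigma\cap\{t=t_0\}$, where $0\leq\varepsilon\leq a/2$, then
\[
\varphi_\mu\leq\varepsilon+\Lambda e^{t-t_1}\qquad\text{on }\Sigma\cap\{t_0\leq t\leq t_1\}.
\]
\end{lemma}

\begin{proof}
Suppose that the maximum $m$ of $(\varphi_\mu-\varepsilon)e^{-t}$ on this part of $\Sigma$ exceeds $\Lambda e^{-t_1}$. It is not attained at the levels $t_0$, $t_1$, nor on the vertical segments, where $\varphi_\mu=0$. So $u=\varphi_\mu-\varepsilon-me^t$ has an interior maximum, with value $0$. At that point \eqref{eq:L} gives
\[
\cL u\geq\tr_{T\Sigma}\Hess\varphi_\mu+(c-1)me^t,\qquad me^t=\varphi_\mu-\varepsilon>0 .
\]
If $\varphi_\mu\leq a$ there, the right-hand side is positive by convexity. If $\varphi_\mu>a$, it is at least $-K+(c-1)a/2>0$. Both cases contradict the maximum principle.
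\end{proof}

\begin{lemma}\label{lem:neck}
Fix $n_0$, the closings and their labels. Consider only solutions with $n\leq n_0$, and let the perturbations of $f$ converge smoothly.
\begin{enumerate}
\item Let $\Sigma_j$ be a solution of $(X,Y)_{L_j}$, with $L_j\to\infty$. After passing to a subsequence, there is $\mu\in\cP_k$ such that $\Sigma_j$ and $\Sigma_j-L_j$ converge smoothly on compact sets to solutions $\Sigma_-$ and $\Sigma_+$ of type $\mu$ of the lower and upper problems. Moreover,
\begin{equation}\label{eq:middle}
\Sigma_j-t_j\to|\mu|\times\R\quad\text{whenever $t_j\to\infty$ and $L_j-t_j\to\infty$}.
\end{equation}
\item Any sequence of solutions of type $\mu$ of the lower (or upper) problem has a subsequence which converges to a solution of type $\mu$, smoothly and uniformly along the neck.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the area of $\Sigma_j$; below, $C$ denotes constants independent of $j$. By \eqref{eq:iso}, $\int_{\Sigma_j}e^f\leq C$, which bounds the area in $\{t\leq1\}$. In the neck, \eqref{eq:L} gives $\cL t=-c$, that is, $\Delta t=-c\nu^2$. Put
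\[
F(s)=\int_{\Sigma_j\cap\{t=s\}}|\nabla^\Sigma t| .
\]
The conormal along the vertical segments is horizontal. So, for regular values $s<s'$ in the neck, the divergence theorem and the coarea formula give
\begin{equation}\label{eq:flux}
\begin{gathered}
F(s)-F(s')=c\int_{\Sigma_j\cap\{s\leq t\leq s'\}}\nu^2,\\
\area(\Sigma_j\cap\{s\leq t\leq s'\})=\int_s^{s'}F+\frac{F(s)-F(s')}{c}.
\end{gathered}
\end{equation}
Thus $F$ is nonincreasing, and $F\leq\int_0^1F\leq C$ on $[1,L_j]$. Therefore the area in each unit slab of the neck is at most $C$, and so is the integral of $\nu^2$ over the whole neck. Now choose a level in $[L_j-1,L_j]$ whose length is at most $C$, and apply \eqref{eq:iso} to the part of $\Sigma_j$ above it. This bounds the area in the upper closing.

We can thus apply Lemma~\ref{lem:compact} to any sequence of translates, and in particular we get limits $\Sigma_\pm$. As $\nu^2$ is integrable on $\Sigma_-$, there are heights $s_i\to\infty$ such that $\Sigma_--s_i$ converges smoothly to a solution in $D\times\R$ with $\nu=0$. Such a solution is a union of disjoint vertical strips over geodesic chords, so it equals $|\mu|\times\R$ for some $\mu$.

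Given $0<\varepsilon\leq a/2$, we can therefore fix $i$ so that $\varphi_\mu\leq\varepsilon$ on $\Sigma_j\cap\{t=s_i\}$ for all large $j$. By Lemma~\ref{lem:trap},
\[
\varphi_\mu\leq\varepsilon+\Lambda e^{t-L_j}\qquad\text{on }\Sigma_j\cap\{s_i\leq t\leq L_j\}.
\]
Since $\varepsilon$ is arbitrary, any limit in \eqref{eq:middle} is contained in $|\mu|\times\R$, and hence equal to it. For the same reason $\varphi_\mu$ tends to zero along the necks of $\Sigma_-$ and $\Sigma_+$. By Lemma~\ref{lem:compact}, they have type $\mu$. This proves (1).

For the lower problem, the same proof works with $L_j=\infty$; the boundary term at infinity in \eqref{eq:iso} vanishes. The type of the limit is $\mu$, as one sees by letting $t_j$ grow fast in \eqref{eq:middle}. For the upper problem, $F$ is bounded by its limit at $-\infty$, which is the length of $|\mu|$. This gives the area bounds. Letting $t_0\to-\infty$ in Lemma~\ref{lem:trap} gives $\varphi_\mu\leq\Lambda e^t$ on the neck, and (2) follows.
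\end{proof}

\subsection{The product formula}
Let $\Sigma$ be a solution of type $\mu$ of the lower or upper problem. Along the neck, its Jacobi operator converges to that of $|\mu|\times\R$, which is
\[
\Delta-c\,\partial_t-1 .
\]
So far enough along the neck we have $V\leq-1/2$, and $Je^{\tau t}<0$ for $-1/(2c)\leq\tau\leq c$.

Suppose that $Ju=0$ outside a compact set, and that $u$ is bounded or lies in $L^2(e^f)$. By local estimates, $u=O(e^{ct/2})$ in the lower problem, and $u$ is bounded in the upper one. Comparing $\pm u$ with $Ce^{-t/(2c)}+\varepsilon e^{ct}$ in the first case, and with $Ce^{ct}+\varepsilon e^{-t/(2c)}$ in the second, we get
\begin{equation}\label{eq:decay}
u=O(e^{-t/(2c)})\ \text{ as }t\to+\infty,\qquad u=O(e^{ct})\ \text{ as }t\to-\infty,
\end{equation}
respectively. In particular, the bounded kernel of $J$ coincides with its kernel in $L^2(e^f)$.

Consider $J:C^{2,1/2}\to C^{0,1/2}$ on the unweighted spaces of functions whose local H\"older norms tend to zero along the neck. By the maximum principle, $J$ becomes invertible after subtracting a suitable compactly supported function from $V$. So it is Fredholm of index zero. By \eqref{eq:decay} and Green's formula, the compactly supported functions in its range are orthogonal to its kernel in $L^2(e^f)$. This is all that the proof of Lemma~\ref{lem:generic} uses.

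Fix $n_0$. By Lemma~\ref{lem:neck}(2) and Lemma~\ref{lem:generic}, we can perturb $f$ in each closing so that all the solutions of any type of the lower and upper problems with $n\leq n_0$ are nondegenerate. Then there are finitely many of them. Define square matrices over $\Z[z]/(z^{n_0+1})$ by
\[
A^X_{\alpha\mu}=\sum_{\Sigma_-}(-1)^{\ind\Sigma_-}z^{n(\Sigma_-)},\qquad
B^Y_{\mu\beta}=\sum_{\Sigma_+}(-1)^{\ind\Sigma_+}z^{n(\Sigma_+)} .
\]
The sums run over the solutions of type $\mu$ of the lower problem with closing $X$ and label $\alpha$, and of the upper problem with closing $Y$ and label $\beta$.

\begin{proposition}\label{prop:product}
$W^{XY}\equiv A^XB^Y$ modulo $z^{n_0+1}$.
\end{proposition}

\begin{proof}
We use the same perturbations in $(X,Y)_L$, and take $L$ large.

Let $\Sigma_-$ and $\Sigma_+$ have the same type $\mu$, with $n(\Sigma_-)+n(\Sigma_+)\leq n_0$. Near $\{t=L/2\}$, both $\Sigma_-$ and $\Sigma_++L$ are small graphs over $|\mu|\times\R$. Joining them with a cut-off function we get an embedded surface $\Sigma_L$ with boundary $\Gamma$. Its weighted mean curvature tends to zero in $C^{0,1/2}$ as $L\to\infty$. As the two pieces are joined along $k$ arcs,
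\[
n(\Sigma_L)=n(\Sigma_-)+n(\Sigma_+).
\]

We claim that the linearized operator $J_L:C^{2,1/2}\to C^{0,1/2}$ of $\Sigma_L$ has an inverse bounded independently of $L$. Otherwise, by the Schauder estimates, there is a sequence $L\to\infty$ with functions $u_L$ such that $\sup|u_L|=1$ and $J_Lu_L\to0$. There is a fixed $t_*$ such that the zeroth order coefficient of $J_L$ is at most $-1/2$ on $\{t_*\leq t\leq L-t_*\}$. So the maximum of $|u_L|$ is attained outside this region. A subsequence then converges to a nonzero bounded Jacobi field on $\Sigma_-$ or on $\Sigma_+$, a contradiction.

The surfaces $\Sigma_L$ have uniformly bounded geometry. By the inverse function theorem there is a unique $f$-minimal normal graph $\Sigma$ over $\Sigma_L$ in a $C^{2,1/2}$-ball of fixed radius. Its norm tends to zero, and it is nondegenerate. It is embedded, lies in $\Omega$, and has the right labels. Different pairs $(\Sigma_-,\Sigma_+)$ give different solutions. By Lemma~\ref{lem:neck}(1) and the uniqueness just stated, for large $L$ every solution with $n\leq n_0$ is obtained in this way.

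It remains to prove that $\ind\Sigma=\ind\Sigma_-+\ind\Sigma_+$. The inequality $\geq$ follows by transplanting compactly supported test functions.

For the converse, recall that $V\to-1$ along the neck of $\Sigma_\pm$, and that $J$ has no kernel in $L^2(e^f)$. So there is $\theta>0$ such that $Q(u)\geq\theta\|u\|^2_{H^1(e^f)}$ on a subspace of codimension $\ind\Sigma_\pm$ of the functions on $\Sigma_\pm$. Take functions $\zeta_\pm(t)$ with $\zeta_-^2+\zeta_+^2=1$ and $|\zeta_\pm'|\leq C/L$, such that $\zeta_-=1$ for $t\leq L/3$ and $\zeta_+=1$ for $t\geq2L/3$. On $\Sigma$,
\[
Q(u)=Q(\zeta_-u)+Q(\zeta_+u)-\int_\Sigma\big(|\nabla\zeta_-|^2+|\nabla\zeta_+|^2\big)u^2e^f .
\]
On the support of $\zeta_-$ (resp. $\zeta_+$), $\Sigma$ is a graph over $\Sigma_-$ (resp. $\Sigma_++L$) whose $C^2$ norm tends to zero. Hence $Q(u)\geq(\theta-o(1))\int u^2e^f$ on a subspace of codimension at most $\ind\Sigma_-+\ind\Sigma_+$. This gives the inequality $\leq$.
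\end{proof}

By Lemma~\ref{lem:three} and Proposition~\ref{prop:product}, modulo $z^{n_0+1}$ we have
\[
A^{\mathrm C}B^{\mathrm C}=G,\qquad A^{\mathrm C}B^{\mathrm M}=A^{\mathrm M}B^{\mathrm C}=I .
\]
In particular the square matrices $A^{\mathrm C}$ and $B^{\mathrm C}$ are invertible, and
\[
W^{\mathrm{MM}}=A^{\mathrm M}B^{\mathrm M}=(B^{\mathrm C})^{-1}(A^{\mathrm C})^{-1}=G^{-1}.
\]
Since $n_0$ is arbitrary, Theorem~\ref{th:count} is proved.

\section{Saddle Towers of arbitrary genus in $\htwo\times\R$}\label{sec:towers}

We now prove Theorem~\ref{th:main}. From here on $f=0$ and $\mathbb S^1=\R/2\ell\Z$. If $u$ is the hyperbolic sine of the signed distance to a geodesic of $\htwo$, then $\Hess u$ is $u$ times the hyperbolic metric. So on any minimal surface
\begin{equation}\label{eq:sinh}
\Delta u=(1+\nu^2)u .
\end{equation}
By the maximum principle, a compact minimal surface in $\htwo\times\mathbb S^1$ projects into the convex hull of the projection of its boundary.

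\begin{proposition}\label{prop:compact}
Let $k\geq2$ and $g\geq0$. Put $\beta=\omega_{k-1}$ if $g$ is even and $\beta=\omega_{k-2}$ if $g$ is odd. For any $D$, $p_1,\dots,p_{2k}$ and $\ell$, the set $\cK(\iota,\beta,g+k-1)$ contains a connected surface. This surface has genus $g$.
\end{proposition}

\begin{proof}
A connected surface with $2k$ boundary circles and Euler characteristic $-2(g+k-1)$ has genus $g$. So we only have to prove the first assertion. Let $S=\Sigma\cap\{0\leq t\leq\ell\}$. Its boundary has $\lambda(\iota,\beta)$ components.

If $g$ is even, $\partial S$ is connected, so all the surfaces in the class are connected. By Theorem~\ref{th:count} and Lemma~\ref{lem:TL}, the degree is the coefficient of $z^{g+k-1}$ in
\begin{equation}\label{eq:even}
\frac{(-z)^{k-1}}{P_{k-1}P_k}.
\end{equation}
It is not zero, by \eqref{eq:pos}.

If $g$ is odd, $\partial S$ has two components, and one of them contains only the segments over $p_1$ and $p_{2k}$. Suppose that $\Sigma$ is disconnected. By the convex hull property, one of its components is the flat annulus over the chord $p_1p_{2k}$, which is strictly stable. The other one solves the problem for the points $p_2,\dots,p_{2k-1}$, with the same $n$, and with the labels $\iota$ and $\omega_{k-2}$ of $\cP_{k-1}$.

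Conversely, every solution of this smaller problem is disjoint from the annulus, because the two convex hulls are disjoint. Applying Lemma~\ref{lem:generic} with $U$ disjoint from the annulus, we see that the disconnected solutions have the same degree as the smaller problem. By Theorem~\ref{th:count} and Lemma~\ref{lem:TL}, for $k$ and for $k-1$, the degree of the set of connected solutions is the coefficient of $z^{g+k-1}$ in
\begin{equation}\label{eq:odd}
\frac{(-z)^{k-2}}{P_{k-1}P_k}-\frac{(-z)^{k-2}}{P_{k-2}P_{k-1}}
=\frac{(-z)^{k-2}}{P_{k-2}P_{k-1}}\,(E_{k-1}E_k-1).
\end{equation}
Since $g+1$ is even and positive, this coefficient is not zero, again by \eqref{eq:pos}.
\end{proof}

Order the points $q_i$ cyclically. Let $\mathcal C$ be the ideal polygon with these vertices, and take $o$ in its interior. Call $\gamma_i$ the ray from $o$ to $q_i$, and $p_i(R)$ its point at distance $R$ from $o$.

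\begin{proposition}\label{prop:limit}
Fix $\alpha,\beta,n$. For a sequence $R\to\infty$, let $\Sigma_R\in\cK(\alpha,\beta,n)$ be a connected surface bounded by the circles over the points $p_i(R)$. A subsequence converges smoothly, with multiplicity one, to a properly embedded minimal surface $M\subset\htwo\times\mathbb S^1$. It is diffeomorphic to the interior of $\Sigma_R$ and has one vertical Scherk-type end at each $q_i$. Its traces on $\{t=0\}$ and $\{t=\ell\}$ join the points $q_i$ according to $\alpha$ and $\beta$.
\end{proposition}

\begin{proof}
We have $\Sigma_R\subset\mathcal C\times\mathbb S^1$. For $r_0$ large, $\mathcal C\cap\{r\geq r_0\}$ consists of $2k$ cusps, and the $i$-th cusp shrinks to $\gamma_i$ as $r\to\infty$. Let $\Sigma_R^i$ be the part of $\Sigma_R$ over this cusp, and put
\[
F_i(s)=\int_{\Sigma^i_R\cap\{r=s\}}|\nabla^\Sigma r|.
\]
On $\Sigma_R$, away from $\{r=0\}$,
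\[
\Delta r=\coth r\,\big(1+\nu^2-|\nabla^\Sigma r|^2\big)\geq1-|\nabla^\Sigma r|^2\geq0 .
\]
So $F_i$ is nondecreasing, and it is bounded by the length $2\ell$ of the boundary circle. For $r_0\leq s<s'\leq R$, integrating $1=|\nabla^\Sigma r|^2+(1-|\nabla^\Sigma r|^2)$ gives
\begin{equation}\label{eq:cusp}
\begin{split}
\area(\Sigma_R^i\cap\{s\leq r\leq s'\})&\leq\int_s^{s'}F_i+F_i(s')-F_i(s)\\
&\leq2\ell(s'-s+1).
\end{split}
\end{equation}
From $\Delta r^2\geq2$ we also get $\area(\Sigma_R\cap\{r\leq s\})\leq4k\ell s$.

We show that no topology escapes through the cusps. Take any $s_R\leq R$ with $s_R\to\infty$, and translate $\Sigma_R^i$ along $\gamma_i$ by the distance $s_R$ towards $o$. By Lemma~\ref{lem:compact}, a subsequence converges to a surface contained in the flat cylinder over the geodesic extending $\gamma_i$. There are two cases.
\begin{itemize}
\item If $R-s_R\to\infty$, the limit is not empty because $\Sigma_R$ is connected. So it is the whole cylinder. It has multiplicity one, by \eqref{eq:cusp} with $s'-s$ large.
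\item If $R-s_R$ is bounded, the translated disks converge to a horodisk, whose boundary is strictly convex. The limit is then a half-cylinder with multiplicity one.
\end{itemize}
In both cases the convergence is smooth. Consequently there is $r_1$ such that, for all large $R$, $\Sigma_R\cap\{r\geq r_1\}$ consists of $2k$ annuli. They are normal graphs over the half-cylinders $\gamma_i\times\mathbb S^1$, and the graph functions and their derivatives tend to zero as $r\to\infty$, uniformly in $R$.

Now let $M$ be a limit of the surfaces $\Sigma_R$, given by Lemma~\ref{lem:compact}. No component of $M$ is compact, so each of them reaches $\{r>r_1\}$, where the multiplicity is one. Hence the convergence is smooth everywhere, and the proposition follows.
\end{proof}

Apply Proposition~\ref{prop:limit} to the surfaces of Proposition~\ref{prop:compact}. The limit $M$ is connected, is invariant by $t\mapsto-t$, and has genus $g$ and the required ends. Its preimage in $\htwo\times\R$ is properly embedded. It is also connected, because each end winds once around $\mathbb S^1$.

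The Gauss curvature of $M$ is nonpositive, and the ends are exhausted by circles whose total geodesic curvature tends to zero. By the Gauss-Bonnet theorem, the total curvature of $M$ is $2\pi\chi(M)=4\pi(1-g-k)$.

Finally, let $k\geq3$. Then $\beta\neq\iota$, so $M$ is not invariant by the translation $T/2$. Thus the vertical translations preserving $M$ form a cyclic group of odd order $m$. This group acts freely and preserves each end. If $g'$ is the genus of the quotient, comparing Euler characteristics gives
\[
g+k-1=m(g'+k-1).
\]
Under the arithmetic hypothesis this forces $m=1$. The proof of Theorem~\ref{th:main} is complete.

\begin{remark}[Four and six ends]
For $k=2$ we have $(G^{-1})_{\alpha\alpha}=1/(1-z^2)$, and $(G^{-1})_{\alpha\beta}=-z/(1-z^2)$ for $\alpha\neq\beta$. So the degree of the connected solutions is $\pm1$ in each genus. For $k=3$, by \eqref{eq:even} and \eqref{eq:odd}, the degree in Proposition~\ref{prop:compact} is $2^{g/2+1}-1$ for even $g$ and $2-2^{(g+3)/2}$ for odd $g$. Whenever the solutions of the compact problem are nondegenerate, their number is at least the absolute value of the degree.
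\end{remark}

\section{The surfaces of genus zero}\label{sec:zero}

In this section we prove Theorem~\ref{th:zero}. By Theorem~\ref{th:count} and Lemma~\ref{lem:TL}(2), the set $\cK(\alpha_0,\beta_0,k-1)$ is never empty. Let $\Sigma$ belong to it, and put $S=\Sigma\cap\{0\leq t\leq\ell\}$. Then $\partial S$ is connected and $\chi(S)=1$. So $S$ is a disk, whose boundary runs through the $2k$ vertical segments in their cyclic order. The following is a version of Rad\'o's argument.

\begin{lemma}\label{lem:rado}
The function $\nu$ does not vanish in the interior of $S$.
\end{lemma}

\begin{proof}
Suppose that a vertical geodesic plane is tangent to $S$ at an interior point $p$. Let $u$ be the hyperbolic sine of the signed distance to it. Then $u$ solves \eqref{eq:sinh} and vanishes at $p$ together with its gradient. It is not identically zero, as $k\geq2$. So near $p$ there are at least four sectors on which the sign of $u$ alternates. Consider four consecutive ones.

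By the maximum principle on $\Sigma$, each component of $S\cap\{u\neq0\}$ contains one of the vertical segments. So from each of the four sectors we can draw a path from $p$ to a vertical segment, along which $u$ keeps its sign. The points $p_i$ with $u>0$ are consecutive on $\partial D$, and so are those with $u<0$. Hence the two positive paths and the two negative paths end on two disjoint arcs of $\partial S$.

Regard $S$ as a disk in a sphere. Join the ends of the positive paths, and the ends of the negative ones, by disjoint arcs outside $S$. We get two closed curves which meet only at $p$, where they cross. This is impossible.
\end{proof}

Let $M$ be the limit of these surfaces given by Proposition~\ref{prop:limit}. It has genus zero and satisfies Theorem~\ref{th:main}; the shortest period is $T$ by the Euler characteristic count above, applied to any $m$. For a suitable orientation, $\nu\geq0$ on the connected surface $M\cap\{0<t<\ell\}$. Now $\nu$ is a Jacobi field, and it is not identically zero because $M$ is not a flat cylinder. So $\nu>0$ there.

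As $M$ separates $\htwo\times\mathbb S^1$, the sign of $\nu$ alternates at consecutive intersections with a vertical segment. Hence each vertical segment meets $M\cap\{0<t<\ell\}$ at most once. This proves item (1).

For item (2), let $k\geq3$, and let $M$ be the genus zero surface of Section~\ref{sec:towers}. Its shortest period is $T$, so its only horizontal planes of symmetry are at the heights in $\ell\Z$. If it were congruent to a Saddle Tower of~\cite{MR}, then $M\cap\{0<t<\ell\}$ would be the graph of a continuous function $v>0$ over a connected open set $\mathcal U\subset\htwo$.

The trace of $M$ on $\{t=0\}$ has label $\iota$, so it contains an arc $\gamma$ from $q_2$ to $q_{2k-1}$. Each point of $\gamma$ is a limit of points of $\mathcal U$ along which $v\to0$. Hence $\gamma$ is disjoint from $\mathcal U$. But $\mathcal U$ accumulates at $q_1$ and at $q_3$, and $\gamma$ separates these points because $k\geq3$. This contradiction finishes the proof of Theorem~\ref{th:zero}.

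\end{document}
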